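\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\abss}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\lX}{\mathsf{X}}
\newcommand{\lY}{\mathsf{Y}}
\newcommand{\lU}{\mathsf{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\title[Singularity over Finite Fields: a Short Proof]{Singularity of Random Matrices over Finite Fields:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $n \times n$ matrix with independent entries in $\F_q$, each of which avoids any given coset of a proper additive subgroup with probability at least $\alpha$. We give a short, self-contained proof of Maples' theorem that the matrix is non-singular with probability $\prod_{j \geq 1}(1 - q^{-j}) + O(e^{-c\alpha n})$. The constants are absolute as soon as $\alpha n \geq C \log n$, a restriction which is necessary up to the value of $C$. The proof replaces each column, according to a fair coin, by either a lazy vector or a uniform one. It also gives the distribution of the determinant.
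\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$ and let $0 < \alpha < 1$. Following Maples \cite{Map}, call a random element $\xi \in \F_q$ \emph{$\alpha$-dense} if
\[
  \PP(\xi \in x + T) \leq 1 - \alpha
\]
for all $x \in \F_q$ and all proper additive subgroups $T < \F_q$. Write
\[
  \Pi_k := \prod_{j=1}^k (1 - q^{-j}), \qquad \Pi := \prod_{j=1}^\infty (1 - q^{-j}).
\]
A uniformly random $n \times n$ matrix over $\F_q$ is non-singular with probability $\Pi_n$. The main theorem of \cite{Map} says that $\alpha$-dense entries give the same answer up to an exponentially small error, uniformly in the field. In this article we prove it by a much shorter argument, which does not need the entries to be identically distributed.

\begin{theorem} \label{thm:main}
There are absolute constants $c, C > 0$ with the following property. Let $A$ be an $n \times n$ random matrix over $\F_q$ with independent $\alpha$-dense entries. If $\alpha n \geq C \log n$, then
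\[
  \PP(A \text{ is non-singular}) = \prod_{j=1}^\infty (1 - q^{-j}) + O(e^{-c \alpha n}).
\]
For arbitrary $n$ and $\alpha$ the same formula holds with error $O(\alpha^{-1} e^{-c \alpha n})$. Both implied constants are absolute.
\end{theorem}

Convergence without a rate goes back to Charlap, Rees, and Robbins \cite{CRR} and to Kahn and Koml\'os \cite{KK}. After the exponential rate appeared in \cite{Map}, Nguyen and Paquette \cite[Appendix A]{NP} corrected some errors in the argument and carried it out for $\alpha \geq C \log n / n$ when $q$ is prime, and for $\alpha \geq n^{-1/2 + \eps}$ in general. Eberhard \cite{Ebe} streamlined it for fixed $\alpha$ and allowed the entries to have different laws. Other methods give less uniform results. Luh, Meehan, and Nguyen \cite{LMN} obtain a subexponential error for primes $q \leq \exp(n^c)$, and Lvov \cite{Lvo} obtains an exponential error over finite local rings, with a constant that depends on the ring and on the law of the entries.

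The condition $\alpha n \geq C \log n$ is not written in \cite{Map}. There $\alpha$ is regarded as fixed, so the condition holds for all large $n$. It cannot be dropped if the implied constant is to be absolute. Indeed, take $q = 2$ and $\PP(\xi = 1) = \alpha = \frac{\log n}{2n}$. Each column vanishes with probability $(1 + o(1)) n^{-1/2}$, so $A$ is singular with probability $1 - o(1)$, although $\Pi > 1/4$ and $e^{-c \alpha n} \to 0$.

A few more lines give the second theorem of \cite{Map}.

\begin{theorem} \label{thm:det}
With the hypotheses and error terms of Theorem~\ref{thm:main}, every non-zero $t \in \F_q$ satisfies
\[
  \PP(\det A = t) = q^{-1} \prod_{j=2}^\infty (1 - q^{-j}) + O(e^{-c \alpha n}).
\]
\end{theorem}

The main difficulty is the uniformity in $q$. Reducing a random sign matrix modulo $p$ and letting $p \to \infty$, we see that Theorem~\ref{thm:main} contains the theorem of Kahn, Koml\'os, and Szemer\'edi \cite{KKS} that such a matrix is singular with exponentially small probability. Their proof, refined by Tao and Vu \cite{TV}, uses the Fourier method of Hal\'asz \cite{Hal} to compare a column $X$ with a lazier vector $Y$. Maples found the finite field form of this comparison: for a hyperplane $V$ whose normal vector is not sparse, and up to a small error,
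\[
  \abss{\PP(X \in V) - q^{-1}} \leq \tfrac12 \left( \PP(Y \in V) - q^{-1} \right).
\]
This makes $\PP(X \in V)$ a constant factor smaller than $\PP(Y \in V)$ only when $\PP(X \in V)$ is well above its uniform value. For that reason the proof in \cite{Map}, followed in \cite{NP} and \cite{Ebe}, sorts the subspaces of each small codimension into four classes. One class is handled by a basis exchange argument, and another by an inverse Littlewood-Offord theorem and an enumeration of subspaces.

Our new observation is that the term $q^{-1}$ should itself be treated as a column. If $U$ is uniform on $\F_q^n$, the comparison gives
\[
  \PP(X \in V) \leq \tfrac12 \PP(Y \in V) + \tfrac12 \PP(U \in V).
\]
So, up to a small error, the singularity probability can only increase when we toss a fair coin and replace a column by $Y$ or by $U$. Once every column has been replaced, about half of them are uniform. The lazy columns are then linearly independent with high probability, since there are far fewer than $n$ of them, and the uniform columns complete them to a basis with probability at least $\Pi$. This is the lower bound in Theorem~\ref{thm:main}. The upper bound follows from it by a linear recursion. The classification of subspaces, the basis exchange, and the inverse theorem all disappear. We also prove the comparison without Kneser's theorem, using two disjoint translates of a ball instead.

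Besides the comparison, we borrow Odlyzko's lemma \cite{Odl} and the standard count of sparse normal vectors \cite{KKS, Map}; all three are proved below. Changing one column at a time is Lindeberg's method. Lvov \cite{Lvo} uses it over a fixed ring to pass directly to uniform columns (see also Shen \cite{She}). Over the reals, Hunter, Kwan, and Sauermann \cite{HKS} apply a Hal\'asz-type comparison one row at a time to obtain another proof of the theorem of \cite{KKS}.

\section{Reduction of Theorem~\ref{thm:main} to a swapping inequality} \label{sec:reduction}

Let $X = (\xi_1, \ldots, \xi_n)$ have independent $\alpha$-dense entries. Put $\eta_i := \xi_i - \xi_i'$, where $\xi_i'$ is an independent copy of $\xi_i$. The \emph{lazy version} of $X$ is the vector $Y$ with independent entries whose $i$th entry is a sum of $M_i$ independent copies of $\eta_i$, where $M_i$ is an independent Poisson variable of mean $1/32$.

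Adding an independent variable preserves $\alpha$-density, and $\PP(M_i \geq 1) \geq 1/33$. Hence each $\eta_i$ is $\alpha$-dense, and the entries of $Y$ are $\beta$-dense with $\beta := \alpha/33$. We need three facts about $Y$.

\begin{lemma}[Odlyzko] \label{lem:odlyzko}
Every subspace $V \leq \F_q^n$ satisfies $\PP(Y \in V) \leq (1 - \beta)^{\codim V}$.
\end{lemma}

\begin{proof}
There is a set of $\dim V$ coordinates which determines a vector of $V$. Once these entries of $Y$ are revealed, each of the others has at most one admissible value.
\end{proof}

In the next two lemmas, which are proved in Section~\ref{sec:lo}, $w \in \F_q^n$ is a fixed vector with $\abs{\supp w} = s \geq 1$.

\begin{lemma}[Littlewood-Offord] \label{lem:lo}
We have
\[
  \max\left( q^{-1}, \PP(X \cdot w = 0) \right) \leq \PP(Y \cdot w = 0) \leq e^{-\min(\alpha s, 1)/512}.
\]
\end{lemma}

\begin{lemma}[Swapping] \label{lem:swap}
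For every $t \in \F_q$,
\[
  \abss{\PP(X \cdot w = t) - q^{-1}} \leq \tfrac12 \left( \PP(Y \cdot w = 0) - q^{-1} \right) + e^{-\alpha s / 8}.
\]
\end{lemma}

Set $b := 2^{-11}$ and fix $0 < \delta \leq b$ so small that $(e/\delta)^{2\delta} \leq e^b$. We prove Theorem~\ref{thm:main} with $C := 32/\delta$ and $c := 1/(2C)$. If $\alpha n < C \log n$, then $x := c \alpha n$ satisfies $\alpha^{-1} = cn/x > c e^{2x}/x \geq c e^x$, so $\alpha^{-1} e^{-c \alpha n} \geq c$ and there is nothing to prove. From now on we assume $\alpha n \geq C \log n$, and we put
\[
  \eps := 2n e^{-\delta \alpha n / 8}, \qquad \Delta := 2 n \eps \leq 4 e^{-\delta \alpha n / 16}.
\]

Write $X_j$ for the $j$th column of $A$. Let $Y_j$ be a lazy version of $X_j$ and let $U_j$ be uniform on $\F_q^n$, with all $3n$ vectors independent. For a word $\tau \in \{\lX, \lY, \lU\}^n$, let $A_\tau$ be the matrix whose $j$th column is $X_j$, $Y_j$, or $U_j$ according to the $j$th letter of $\tau$, and let
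\[
  N(\tau) := \PP(A_\tau \text{ is non-singular}).
\]
Our task is to estimate $N(\lX^n)$.

\subsection{Sparse normal vectors}

Call $w \in \F_q^n$ \emph{sparse} if $1 \leq \abs{\supp w} \leq \delta n$.

\begin{proposition} \label{prop:sparse}
Fix a word $\tau$ and $n - 1$ of the columns of $A_\tau$. The probability that some sparse vector is orthogonal to all of these columns is at most $n e^{-b \alpha n}$.
\end{proposition}

\begin{proof}
Take such a vector $w$ with minimal support $\sigma$, and let $s = \abs{\sigma}$. The restrictions of the columns to $\sigma$ span a hyperplane of $\F_q^\sigma$, since two linearly independent normal vectors could be combined into one of smaller support. Hence $\sigma$ and some $s - 1$ of the columns determine $w$ up to a scalar, and the other $n - s \geq n/2$ columns are orthogonal to it.

Put $m := \min(\alpha s, 1)$. Fix $\sigma$ and the indices of the $s - 1$ columns, and condition on those columns. By Lemma~\ref{lem:lo}, which covers all three kinds of column, the event just described has probability at most $e^{-2bmn}$. The number of choices is $\binom{n}{s} \binom{n-1}{s-1} \leq \binom{n}{s}^2$. This is at most $e^{bmn}$, because
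\[
  \binom{n}{s}^2 \leq n^{2s} \leq e^{b \alpha s n} \qquad \text{and} \qquad \binom{n}{s}^2 \leq (e/\delta)^{2 \delta n} \leq e^{bn}.
\]
So each value of $s$ contributes at most $e^{-bmn} \leq e^{-b \alpha n}$.
\end{proof}

\subsection{Replacing one column}

\begin{proposition} \label{prop:onecolumn}
Let $\tau_\lX, \tau_\lY, \tau_\lU$ be words which agree except in position $j$, where they have the letters $\lX, \lY, \lU$ respectively. For every $t \in \F_q$,
\[
  \abss{\PP(\det A_{\tau_\lX} = t) - \PP(\det A_{\tau_\lU} = t)} \leq \tfrac12 \left( N(\tau_\lU) - N(\tau_\lY) \right) + \eps.
\]
\end{proposition}

\begin{proof}
Condition on the $n - 1$ common columns. The three determinants are $X_j \cdot w$, $Y_j \cdot w$, and $U_j \cdot w$, where the vector of cofactors $w$ is now fixed and is orthogonal to the common columns. We have
\[
  \abss{\PP(X_j \cdot w = t) - \PP(U_j \cdot w = t)} \leq \tfrac12 \left( \PP(Y_j \cdot w = 0) - \PP(U_j \cdot w = 0) \right) + e^{-\delta \alpha n / 8} + 1_{w \text{ sparse}}.
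\]
Indeed, if $w = 0$ then both differences vanish. If $w$ is sparse then the difference on the right is non-negative by Lemma~\ref{lem:lo}. Otherwise Lemma~\ref{lem:swap} applies with $s > \delta n$. Now average over the common columns and use Proposition~\ref{prop:sparse}, noting that $e^{-\delta \alpha n/8} + n e^{-b \alpha n} \leq \eps$.
\end{proof}

Taking $t = 0$ gives two inequalities, one for each half of the theorem:
\begin{align}
  N(\tau_\lX) &\geq \tfrac12 N(\tau_\lU) + \tfrac12 N(\tau_\lY) - \eps, \label{eq:lower} \\
  N(\tau_\lX) &\leq \tfrac32 N(\tau_\lU) - \tfrac12 N(\tau_\lY) + \eps. \label{eq:upper}
\end{align}

\subsection{The lower bound}

\begin{proposition} \label{prop:lower}
If the word $\tau$ contains at most one $\lY$, then $N(\tau) \geq \Pi - \Delta$.
\end{proposition}

\begin{proof}
Form a random word $\rho$ by changing each $\lX$ in $\tau$ to $\lY$ or $\lU$, using independent fair coins. Applying \eqref{eq:lower} to one position after another gives
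\[
  N(\tau) \geq \EE N(\rho) - n \eps.
\]

Fix $\rho$, let $k$ be its number of letters $\lU$, and reveal the $n - k$ lazy columns of $A_\rho$ first. By Lemma~\ref{lem:odlyzko}, each lies in the span of its predecessors with probability at most $(1 - \beta)^{k+1}$. If they are linearly independent, the $k$ uniform columns complete them to a basis with probability exactly $\Pi_k \geq \Pi$. Therefore
\[
  N(\rho) \geq \Pi - n (1 - \beta)^{k+1}.
\]
The letters of $\rho$ are independent, and at least $n - 1$ of them equal $\lU$ with probability at least $1/2$. Hence $\EE (1 - \beta)^{k+1} \leq (1 - \beta/2)^n \leq \eps$, and so $N(\tau) \geq \Pi - 2n\eps$.
\end{proof}

\subsection{The upper bound}

For $0 \leq k \leq n$ put $a_k := N(\lX^{n-k} \lU^k) - \Pi$. Proposition~\ref{prop:lower} gives $a_k \geq -\Delta$. Revealing the uniform columns last gives
\[
  a_k \leq \Pi_k - \Pi \leq \sum_{j > k} q^{-j} \leq 2^{-k}.
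\]
For $k \geq 1$, apply \eqref{eq:upper} in position $n - k + 1$. Since $N(\lX^{n-k} \lY \lU^{k-1}) \geq \Pi - \Delta$ by Proposition~\ref{prop:lower}, and $\eps \leq \Delta/2$, we get $a_{k-1} \leq \frac32 a_k + \Delta$. Equivalently,
\[
  a_{k-1} + 2\Delta \leq \tfrac32 (a_k + 2\Delta).
\]
Iterate this downwards from $K := \lfloor \delta \alpha n / 16 \rfloor$. As $\Delta \leq 4 \cdot 2^{-K}$, we find
\begin{equation} \label{eq:final}
  -4 \cdot 2^{-K} \leq a_k \leq (3/2)^K (2^{-K} + 2\Delta) \leq 9 \, (3/4)^K \qquad (0 \leq k \leq n),
\end{equation}
where for $k > K$ we simply use $a_k \leq 2^{-k}$. Since $(3/4)^K = O(e^{-c \alpha n})$, the case $k = 0$ is Theorem~\ref{thm:main}. \qed

\medskip

When the columns are identically distributed, the upper bound also follows from a theorem of Ellis, Ivan, and Leader \cite[Theorem 2]{EIL}: $n$ iid vectors in $\F_q^n$ are most likely to form a basis when they are uniform on $\F_q^n \setminus \{0\}$.

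\section{Littlewood-Offord Estimates} \label{sec:lo}

It remains to prove Lemmas~\ref{lem:lo} and~\ref{lem:swap}. Fix a non-trivial additive character $\chi$ of $\F_q$; its values are $p$th roots of unity. As is usual in Hal\'asz's method, we measure a frequency $u \in \F_q^n$ by the quantity $\norm{u} \geq 0$ given by
\[
  \norm{u}^2 := \sum_{i=1}^n \left( 1 - \abs{\EE \chi(u_i \xi_i)}^2 \right) = \sum_{i=1}^n \left( 1 - \EE \chi(u_i \eta_i) \right) = \frac12 \sum_{i=1}^n \EE \abs{1 - \chi(u_i \eta_i)}^2.
\]
We call it the \emph{length} of $u$. Clearly $\norm{0} = 0$ and $\norm{-u} = \norm{u}$. Since $\abs{1 - zz'} \leq \abs{1 - z} + \abs{1 - z'}$ on the unit circle, the last expression and Minkowski's inequality give $\norm{u + v} \leq \norm{u} + \norm{v}$.

Let $L := \F_q w$ be the line through $w$ and put $R := \sqrt{\alpha s}$. If $u_i \neq 0$ then $\{x : \chi(u_i x) = 1\}$ is a proper subgroup of $\F_q$. So for non-zero $u \in L$, the $\alpha$-density of the $\eta_i$ gives
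\begin{equation} \label{eq:multiple}
  \frac1p \sum_{j=1}^p \norm{ju}^2 = \sum_{i=1}^n \PP(\chi(u_i \eta_i) \neq 1) \geq R^2.
\end{equation}
Thus every non-zero $u \in L$ has a positive integer multiple of length at least $R$.

The inequality $x \leq e^{-(1 - x^2)/2}$ shows that $\abs{\EE \chi(X \cdot u)} \leq e^{-\norm{u}^2/2}$. The generating function of the Poisson law shows that $\EE \chi(Y \cdot u) = e^{-\norm{u}^2/32}$. By the identity $1_{x = 0} = q^{-1} \sum_{\lambda \in \F_q} \chi(\lambda x)$, it follows that
\begin{align}
  \abss{\PP(X \cdot w = t) - q^{-1}} &\leq q^{-1} \sum_{u \in L \setminus \{0\}} e^{-\norm{u}^2/2}, \label{eq:fourierX} \\
  \PP(Y \cdot w = 0) - q^{-1} &= q^{-1} \sum_{u \in L \setminus \{0\}} e^{-\norm{u}^2/32}. \label{eq:fourierY}
\end{align}

\subsection{A Weak Littlewood-Offord Estimate}

\begin{proof}[Proof of Lemma~\ref{lem:lo}]
The first inequality is immediate from \eqref{eq:fourierX} and \eqref{eq:fourierY}. For the second, use \eqref{eq:multiple} to choose $v \in L$ with $\norm{v} \geq R$. For every $u \in L$, one of $u$ and $u + v$ has length at least $R/2$, so at least half of the elements of $L$ do. With $x := \min(\alpha s, 1)/128$, equation \eqref{eq:fourierY} gives
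\[
  \PP(Y \cdot w = 0) = q^{-1} \sum_{u \in L} e^{-\norm{u}^2/32} \leq \frac{1 + e^{-x}}{2} \leq 1 - \frac{x}{4} \leq e^{-x/4}. \qedhere
\]
\end{proof}

\subsection{The Swapping Inequality}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
List the lengths of the non-zero elements of $L$ as $r_1 \leq \cdots \leq r_{q-1}$. We claim that
\[
  r_i < R/2 \quad \Longrightarrow \quad 2i \leq q - 1 \ \text{ and } \ r_{2i} \leq 4 r_i.
\]
Put $r := r_i$ and $B := \{u \in L : \norm{u} \leq r\}$, so that $\abs{B} \geq i + 1$. Choose a non-zero $u \in B$. By \eqref{eq:multiple}, the sequence $u, 2u, 3u, \ldots$ has a first term $v$ with $\norm{v} > 2r$, and the triangle inequality gives $\norm{v} \leq 3r$. Then $B$ and $v + B$ are disjoint subsets of $L$ whose elements have length at most $4r$. Together they have at least $2i + 2$ elements, which proves the claim.

For the indices with $r_i < R/2$ we therefore have
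\[
  e^{-r_i^2/2} \leq e^{-r_{2i}^2/32} \leq \tfrac12 \left( e^{-r_{2i-1}^2/32} + e^{-r_{2i}^2/32} \right),
\]
and the pairs $\{2i - 1, 2i\}$ are disjoint. For all other indices $e^{-r_i^2/2} \leq e^{-\alpha s/8}$. Summing,
\[
  \sum_{i=1}^{q-1} e^{-r_i^2/2} \leq \frac12 \sum_{i=1}^{q-1} e^{-r_i^2/32} + q e^{-\alpha s/8}.
\]
Divide by $q$ and apply \eqref{eq:fourierX} and \eqref{eq:fourierY}.
\end{proof}

\section{Distribution of the determinant} \label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
As before, we may assume $\alpha n \geq C \log n$. A matrix with an independent uniform column has determinant equally likely to take each non-zero value, as one sees by rescaling that column. So for $t \neq 0$,
\[
  \PP(\det A_{\lX^{n-1} \lU} = t) = \frac{\Pi + a_1}{q - 1}.
\]
Apply Proposition~\ref{prop:onecolumn} in the last position. Since $N(\lX^{n-1} \lY) \geq \Pi - \Delta$ by Proposition~\ref{prop:lower}, we obtain
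\[
  \abss{\PP(\det A = t) - \frac{\Pi + a_1}{q - 1}} \leq \tfrac12 (a_1 + \Delta) + \eps.
\]
The quantities $\eps$ and $\Delta$ are $O(e^{-c \alpha n})$, and so is $a_1$ by \eqref{eq:final}. Finally, $\Pi/(q - 1) = q^{-1} \prod_{j \geq 2} (1 - q^{-j})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CRR}
L.~S. Charlap, H.~D. Rees, and D.~P. Robbins, \emph{The asymptotic probability that a random biased matrix is invertible}, Discrete Math. \textbf{82} (1990), 153--163.

\bibitem{Ebe}
S.~Eberhard, \emph{The characteristic polynomial of a random matrix}, Combinatorica \textbf{42} (2022); arXiv:2008.01223.

\bibitem{EIL}
D.~Ellis, M.-R. Ivan, and I.~Leader, \emph{The maximum number of bases in a family of vectors}, arXiv:2502.07768.

\bibitem{Hal}
G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

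\bibitem{HKS}
Z.~Hunter, M.~Kwan, and L.~Sauermann, \emph{Exponential anticoncentration of the permanent}, preprint, 2025.

\bibitem{KK}
J.~Kahn and J.~Koml\'os, \emph{Singularity probabilities for random matrices over finite fields}, Combin. Probab. Comput. \textbf{10} (2001), 137--157.

\bibitem{KKS}
J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi, \emph{On the probability that a random $\pm 1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

\bibitem{LMN}
K.~Luh, S.~Meehan, and H.~H. Nguyen, \emph{Some new results in random matrices over finite fields}, arXiv:1907.02575.

\bibitem{Lvo}
N.~Lvov, \emph{Universality results for random matrices over finite local rings}, arXiv:2601.10821.

\bibitem{Map}
K.~Maples, \emph{Singularity of random matrices over finite fields}, arXiv:1012.2372.

\bibitem{NP}
H.~H. Nguyen and E.~Paquette, \emph{Surjectivity of near square random matrices}, arXiv:1802.00001.

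\bibitem{Odl}
A.~M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm 1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\bibitem{She}
J.~Shen, \emph{Quantitative universality for cokernels of matrices with symmetries}, arXiv:2601.09704.

\bibitem{TV}
T.~Tao and V.~Vu, \emph{On random $\pm 1$ matrices: singularity and determinant}, Random Structures Algorithms \textbf{28} (2006), 1--23.

\end{thebibliography}

\end{document}
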